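\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\FL}{\operatorname{FL}}
\newcommand{\Mat}{\operatorname{Mat}_d}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\ex}{\operatorname{ex}}
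\newcommand{\Ainf}{A_{\operatorname{inf}}}
\newcommand{\Amax}{A_{\operatorname{max}}}

\title{Excess dimension for resolutions of crystalline loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett, Le Hung and Levin construct a partial resolution of the crystalline locus for Hodge--Tate weights in $[0,p-1]$, and embed its special fibre in an explicit stack. They leave open whether this embedding is an isomorphism in general. We answer this for parallel regular weights and $p\geq5$: it is an isomorphism over every $p$-adic field exactly for the weights $(1,0)$ and $(2,1,0)$. For all other such weights, including the minimal regular weight in each dimension $d\geq 4$, the explicit stack has an excess dimension growing at least linearly with the ramification index. Moreover, the special fibre of the resolution itself is then reducible once the ramification is large.
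\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Automorphy lifting theorems depend on knowing the irreducible components of crystalline deformation rings. Kisin \cite{Kis09} determined these in the two-dimensional Barsotti--Tate case by resolving the rings with moduli of Breuil--Kisin modules, whose singularities can be described for any amount of ramification (see \cite{CEGS} for tame types). In higher weight one must also impose a monodromy condition. Its analysis in \cite{LLHLM18,LLHLM23} requires an unramified base field.

Bartlett, Le Hung and Levin \cite{BLHL} removed this restriction in the first case beyond Kisin's. Let $K/\bQ_p$ have ramification index $e$ and residue degree $f$, and let $\lambda$ be a $d$-dimensional Hodge type with weights in $[0,h]$, where $h\leq p-1$. They define a partial resolution $\cY^{\operatorname{cr,conv}}_\lambda$ of the crystalline locus in the Emerton--Gee stack \cite{EG}, flat over a coefficient ring $\cO$ with residue field $\bF$, and a closed immersion
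\[
\iota\colon \cY^{\operatorname{cr,conv}}_\lambda\otimes_\cO\bF\longrightarrow Y^{\nabla,\operatorname{conv}}_\lambda
\]
into a stack given by explicit equations. The source of $\iota$ has dimension $\delta=\sum_\kappa\dim\FL_{\lambda_\kappa}$, where $\kappa$ runs over the embeddings of $K$ and $\FL_{\lambda_\kappa}$ is the flag variety of type $\lambda_\kappa$. Their main geometric result \cite[Theorem~1.5, Corollary~5.2]{BLHL} is that, for $\lambda=(2,1,0)$, $p\geq 5$ and $3\mid e$, the map $\iota$ is an isomorphism of reduced and irreducible stacks. From it they obtain potential diagonalisability, the Breuil--M\'ezard conjecture in minimal weight, and the weight part of Serre's conjecture for $\GL_3$.

Both stacks are defined for every $d$, and \cite[\S4.3]{BLHL} leaves open whether $\iota$ is always an isomorphism. We show that the two known cases are the only parallel regular ones. Here \emph{parallel regular} means that $d\geq 2$ and that all the $\lambda_\kappa$ equal one tuple $\lambda_1>\dots>\lambda_d$, normalised so that $\lambda_d=0$ and $h=\lambda_1\leq p-1$.

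\begin{thm}\label{thmA}
Assume $p\geq5$ and let $\lambda$ be parallel regular. Then $\iota$ is an isomorphism for every finite extension $K/\bQ_p$ if and only if $\lambda=(1,0)$ or $\lambda=(2,1,0)$.
\end{thm}

The failure is measured by the number
\[
\ex(\lambda)=\langle\rho,\lambda\rangle+\frac12\Big\lfloor\frac{d^2}{4}\Big\rfloor-\frac{d(d-1)}2,\qquad\text{where }\ \langle\rho,\nu\rangle=\frac12\sum_{a<b}(\nu_a-\nu_b).
\]
For given $d$ it is smallest exactly at $\eta=(d-1,\dots,1,0)$, where it equals $\frac1{12}d(d-1)(d-5)+\frac12\lfloor d^2/4\rfloor$. So it is zero for $(1,0)$ and $(2,1,0)$, and positive for all other parallel regular $\lambda$.

\begin{thm}\label{thmB}
Let $\lambda$ be parallel regular with $\ex(\lambda)>0$. There are constants $C$ and $e_0$, depending only on $\lambda$, such that the following hold whenever $e\geq e_0$.
\begin{enumerate}
\item $\dim Y^{\nabla,\operatorname{conv}}_\lambda\geq\delta+f(\ex(\lambda)e-C)>\delta$.
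\item The stack $\cY^{\operatorname{cr,conv}}_\lambda\otimes_\cO\overline\bF$ is reducible. One of its irreducible components is also a component of $Y^{\nabla,\operatorname{conv}}_\lambda\otimes\overline\bF$, and another lies in a component of dimension $>\delta$.
\end{enumerate}
For $\lambda=(3,2,1,0)$ one can take $C=19$ and $e_0=20$.
\end{thm}

Part (1) alone would only show that some equations are missing. Part (2) concerns the resolution itself. For $\lambda=\eta$ and $d\geq4$, it shows that no further equations can produce an irreducible model of the special fibre.

We also determine where $\iota$ is an isomorphism, on a natural open substack and for arbitrary $\lambda$. A point of $Y^{\nabla,\operatorname{conv}}_\lambda$ includes a chain of lattices whose successive relative positions are bounded in terms of $\lambda$. Call the point \emph{exact} if each bound is attained.

\begin{thm}\label{thmC}
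Let $\lambda$ be any Hodge type with weights in $[0,h]$, where $h\leq p-1$, and let $x$ be an exact $\overline\bF$-point of $Y^{\nabla,\operatorname{conv}}_\lambda$. Then $\dim_xY^{\nabla,\operatorname{conv}}_\lambda\geq\delta$. Equality holds if and only if $\iota$ is an isomorphism over a neighbourhood of $x$, and in that case both stacks are local complete intersections at $x$.
\end{thm}

\begin{rmk}
These results fall short of the main goal of the subject, and they are less far-reaching than those of \cite{BLHL}. They settle the range of validity of the explicit model, but prove no new case of potential diagonalisability, of the Breuil--M\'ezard conjecture, or of the weight part of Serre's conjecture. They also do not decide whether $\cY^{\operatorname{cr,conv}}_\eta$ is normal for $d\geq4$, since a reducible special fibre may still be reduced.
\end{rmk}

The proof has three steps.

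\textit{Step 1 - Lifting the equations}:
In Section~\ref{sec-lift} we lift the equations of the explicit model to characteristic zero, near an exact point. The number of lifted equations is the expected codimension, and every solution in characteristic zero comes from a Galois-stable crystalline lattice. This gives Theorem~\ref{thmC}, and removes the hypothesis $3\mid e$ from the isomorphism in dimension three. The idea of cutting out crystalline loci by a truncation of Kisin's monodromy operator comes from \cite{LLHLM18,BLHL}. Frobenius contraction arguments like the one we use for the Galois action appear in \cite{Oz,B20}.

\textit{Step 2 - Chains on which monodromy imposes nothing}:
At the $i$-th lattice of the chain, the monodromy condition is automatic if that lattice is within distance $i$ of the initial one. In Section~\ref{sec-excess} we build large families of such chains from the semi-infinite orbits of \cite{MV}. Each step contributes $\langle\rho,\lambda\rangle+\frac12\lfloor d^2/4\rfloor$ parameters on average, against the expected $d(d-1)/2$. In contrast, the dimension is the expected one at a general split ordinary point.

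\textit{Step 3 - Connectedness}:
These families pass through a point with a crystalline lift. There the lifted equations define a scheme having both a flat part and components inside the special fibre. Grothendieck's connectedness theorem forces the two to meet along a whole component of the special fibre of the resolution. This is carried out in Section~\ref{sec-red}.

\section{The explicit model}

\subsection{Setup}
\begin{itemize}
\item Assume $p>2$. Let $k$ be the residue field of $K$, $\pi$ a uniformiser, and $E\in W(k)[u]$ its minimal polynomial. Let $\cO$ be the ring of integers in a sufficiently large finite extension of $\bQ_p$, with uniformiser $\varpi$ and residue field $\bF$. We enlarge $\cO$ freely so that the points considered are $\bF$-rational.
\item For a $p$-adically complete $\bZ_p$-algebra $A$ put $\fS_A=(W(k)\otimes_{\bZ_p}A)[[u]]$, with its $A$-linear Frobenius $\varphi$. Put $\partial=u\frac{d}{du}$ and $c=(\varphi(E)-u^{ep})/p$. Then $c$ is a unit.
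\item As in \cite[\S3.1]{BLHL}, index the embeddings of $K$ as $\kappa=\kappa(i,\tau)$ with $1\leq i\leq e$ and $\tau\colon W(k)\to\cO$. Write $E=\prod_{i=1}^e(u-\pi_i)$ with $\pi_i\in W(k)\otimes\cO$, and $E_i=\prod_{j\leq i}(u-\pi_j)$.
\item Fix $1\leq h\leq p-1$ and $\lambda$ with weights in $[0,h]$. Let $\lambda^*_\kappa$ be the tuple $h-\lambda_\kappa$ arranged in decreasing order. Abbreviate $\cY=\cY^{\operatorname{cr,conv}}_\lambda$, $\overline\cY=\cY\otimes_\cO\bF$ and $Y=Y^{\nabla,\operatorname{conv}}_\lambda$.
\item Embed $\fS_{\bZ_p}$ in $\Ainf$ using $p$-power roots of $\pi$, which generate a field $K_\infty$. Let $\xi_0=\varphi^{-1}([\epsilon]-1)$. Then $E\xi_0$ generates the ideal $([\epsilon]-1)$, and $\xi_0^{p-1}\in(p,u^e)$.
\end{itemize}

A \emph{crystalline $G_K$-action} on a Breuil--Kisin module $\fM$ is a continuous semilinear $\varphi$-equivariant action on $\fM\otimes\Ainf$ such that $G_{K_\infty}$ fixes $\fM$ and $(\sigma-1)\fM\subset\fM\otimes u\xi_0\Ainf$ for all $\sigma\in G_K$. We normalise Kisin's monodromy operator $N_\nabla$ to be a derivation over $E\partial$. We use the following facts, from \cite[Theorem~2.7, Lemmas~2.13--2.14, Propositions~3.6 and~4.8]{BLHL}.

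\begin{thm}\label{thm-recall}
The stack $\overline\cY$ has dimension $\delta$, and $\iota$ is a closed immersion. For a finite flat local $\cO$-algebra $B$, the $B$-points of $\cY$ are the Breuil--Kisin modules of height $\leq h$ and Hodge type $\lambda$ with a crystalline $G_K$-action and a convolution structure. The map $\iota$ equips the reduction of such a module with the reduction of the Taylor polynomial of degree $\leq e$ of the matrix of $N_\nabla$.
\end{thm}

\subsection{Coordinates}\label{sec-coord}

Let $Z$ be the $p$-adic formal $\cO$-scheme whose $A$-points are the triples $(L_\bullet,\overline g,\cN)$ where:
\begin{itemize}
\item $\fS_A^d=L_0\supset L_1\supset\dots\supset L_e$ is a chain of lattices, and for $\kappa=\kappa(i,\tau)$ the $\tau$-part of $L_i\subset L_{i-1}$ is a point of the Schubert variety $\Gr_{\leq\lambda^*_\kappa}$ with parameter $u-\pi_i$;
\item $\overline g$ is a basis of $L_e/u^{e+1}L_e$;
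\item $\cN\in u\Mat(\fS_A)$ is a polynomial of degree $\leq e$.
\end{itemize}
Put $\gamma=f(e+1)d^2$. Locally $Z$ is a product of Schubert varieties and a smooth scheme. So it is $\cO$-flat, and its special fibre is Cohen--Macaulay of dimension
\begin{equation}\label{eq-dimZ}
\sum_\kappa\dim\Gr_{\leq\lambda_\kappa^*}+efd^2+\gamma .
\end{equation}
The open locus $Z^\circ$ of exact chains, where each step lies in the open Schubert cell, is smooth over $\cO$.

Lift $\overline g$ to a matrix $g$ with $gL_0=L_e$. Then $X=E^hg^{-1}$ is the matrix of Frobenius on a Breuil--Kisin module $\fM$ with $\varphi^*\fM=L_0$, and $L_\bullet$ is a convolution structure on it. A change of basis $y$ replaces $g$ by $\varphi(y)^{-1}gy$. In characteristic $p$, the matrices $y\equiv1\bmod u^{e+1}$ fix $L_\bullet$ and $\cN$, and they permute the lifts of $\overline g$ simply transitively because $p(e+1)-eh>e+1$; compare \cite{PR09}. Hence $Y$ is the quotient of a closed subscheme $Y^\square\subset Z\otimes\bF$ by a smooth connected group of dimension $\gamma$.

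Put $\nabla=c\partial+\varphi(\cN)$, an operator with $\nabla L_0\subset uL_0$. By \cite[Construction~4.4, Lemma~4.5, \S5.3.1]{BLHL}, the scheme $Y^\square$ is defined by imposing the following conditions successively, for $1\leq i\leq e$.
\begin{itemize}
\item[$(\mathbf A_i)$] $u^{i-1}\nabla(L_i)\subset L_i$.
\item[$(\mathbf B_i)$] For each $\tau$, the operator $u^{i-1}\nabla$ on $L_{i-1}/u^hL_{i-1}$ multiplies the Pl\"ucker vector of the $\tau$-part of $L_i/u^hL_{i-1}$ by $c(0)\sum_a\sum_{j=\lambda^*_{\kappa,a}}^{h-1}j$ if $i=1$, and by $0$ if $i>1$.
\item[$(\mathbf C)$] $\cN\equiv u^e\big(c^{-1}X\varphi(\cN)X^{-1}-\partial(X)X^{-1}\big)\bmod u^{e+1}$.
\end{itemize}
Condition $(\mathbf B_i)$ implies $(\mathbf A_i)$. In terms of $g$, condition $(\mathbf C)$ reads
\begin{equation}\label{eq-C}
\cN\equiv u^e\big(c^{-1}g^{-1}\varphi(\cN)g+g^{-1}\partial g-eh\big)\bmod u^{e+1}.
\end{equation}
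Note that $(\mathbf A_e)$ says precisely that the right hand side lies in $u\Mat(\fS_A)$.

\begin{lemma}\label{lem-AB}
On $Z^\circ\otimes\bF$ the conditions $(\mathbf A_i)$ imply the conditions $(\mathbf B_i)$.
\end{lemma}
\begin{proof}
An operator preserving a direct summand multiplies its Pl\"ucker vector by its trace on that summand. On $Z^\circ$, the filtration of $L_i/u^hL_{i-1}$ induced by the $u^jL_{i-1}$ has locally free graded pieces, and the $j$-th has rank $\#\{a:\lambda^*_{\kappa,a}\leq j\}$. For $i=1$ the operator $\nabla$ acts on this piece by $c(0)j$. For $i>1$ the operator $u^{i-2}\nabla$ preserves each $u^jL_{i-1}$, so $u^{i-1}\nabla$ acts on it by zero.
\end{proof}

\section{Lifting the equations to characteristic zero}\label{sec-lift}

\subsection{Integral monodromy and Galois stability}

Let $\Sigma$ be the $p$-adic completion of $W(k)[u,u^e/p]$. It has the two topological bases $u^a(u^e/p)^i$ and $u^a(E/p)^i$ over $W(k)$, where $0\leq a<e$ and $i\geq0$. For an $\cO$-flat complete Noetherian local $\cO$-algebra $S$, put $\Sigma_S=\varprojlim_n\Sigma\otimes_{\bZ_p}S/\fm_S^n$. This ring contains $\fS_S$ and carries a Frobenius. The element $b=\varphi(E)/p$ lies in $c+p^{p-1}\Sigma$, so it is a unit.

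Given $X,g\in\Mat(\fS_S)$ with $Xg=E^h$, and $M\in u\Mat(\Sigma_S)$, put
\[
P(M)=b^{-1}X\varphi(M)g-\partial(X)g .
\]
The derivation $E\partial+M$ is compatible with the Frobenius $X$ exactly when $E^{h-1}M=P(M)$.

\begin{prop}\label{prop-stable}
Let $B$ be a finite flat local $\cO$-algebra, and let $\fM$ be a Breuil--Kisin module over $B$ of height $\leq h$ with Frobenius matrix $X$. Suppose $M\in u\Mat(\Sigma_B)$ satisfies $E^{h-1}M=P(M)$. Then $M$ is the matrix of $N_\nabla$, and $\fM$ admits a crystalline $G_K$-action.
\end{prop}
\begin{proof}
The equation has a unique solution among formal power series without constant term, so $M$ is the matrix of $N_\nabla$. Thus the connection $N_\nabla/E$ has at most simple poles at the zeros of $E$. By Frobenius compatibility the same holds at the zeros of each $\varphi^n(E)$. By \cite[Corollary~1.3.15]{Kis06} (see also \cite[\S5]{LLHLM18}), the rational $G_{K_\infty}$-representation attached to $\fM$ extends to a crystalline representation of $G_K$.

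Choose a $G_K$-stable and $B$-stable lattice in it. Its Breuil--Kisin module agrees with $\fM$ after inverting $p$, and has a crystalline $G_K$-action by \cite[Theorem~2.1.12]{B20}. So $\sigma\in G_K$ acts on the basis of $\fM$ by a matrix
\begin{equation}\label{eq-U}
U=1+u\xi_0C,\qquad C\in\Mat(\Ainf\otimes B[\tfrac1p]),\qquad U\sigma(X)=X\varphi(U).
\end{equation}
We must show that $C$ is integral.

Let $\Amax$ be the $p$-adic completion of $\Ainf[u^e/p]$. We first show $C\in\Mat(\Amax\otimes B)$. Let $M_n$ be the matrix of $E^n\big(\frac{d}{du}+\frac{M}{uE}\big)^n$. Then $M_0=1$ and
\[
M_{n+1}=(M/u)M_n+EM_n'-nE'M_n,
\]
so $M_n\in\Mat(\Sigma_B)$. Let $\cT$ be the $p$-adic completion of $\Sigma_B[z,z^{p-1}/p]$ and put $\tilde u=u(1+Ez)$. We have $z^{n-1}/n!\in\cT$ for $n\geq 1$, the element $u$ is topologically nilpotent, and $(\tilde u^p-u^p)/\varphi(E)\in uz\cT$. Hence
\[
V=\sum_{n\geq0}\frac{(uz)^n}{n!}M_n,\qquad V^\varphi=\sum_{n\geq0}\frac1{n!}\Big(\frac{\tilde u^p-u^p}{\varphi(E)}\Big)^n\varphi(M_n)
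\]
converge in $1+uz\Mat(\cT)$. These are the Taylor series for parallel transport from $u$ to $\tilde u$ on $\fM$ and on $\varphi^*\fM$. Since $X$ is horizontal, $VX(\tilde u)=X(u)V^\varphi$ as power series in $z$, and therefore over $\cT$.

Specialise $z$ to $(\sigma(u)/u-1)/E\in\xi_0\Ainf$. This defines a map $\cT\to\Amax\otimes B$, and the image $V_\sigma$ of $V$ satisfies $V_\sigma\sigma(X)=X\varphi(V_\sigma)$. The difference $\Delta=U-V_\sigma$ lies in $p^{-a}u\Mat(\Amax\otimes B)$ for some $a$, and
\begin{equation}\label{eq-Delta}
\sigma(E)^h\Delta=X\varphi(\Delta)\sigma(g).
\end{equation}
Apply $\varphi$ repeatedly and use $\varphi(E)=pb$. This shows that $\varphi(\Delta)$ is divisible by $p^{-a-hn}u^{p^{n+1}}$ for all $n$, so it vanishes. Then $\Delta=0$ by \eqref{eq-Delta}, because $\Amax$ is a domain. Hence $C\in\Mat(\Amax\otimes B)$.

Suppose $C$ is not integral over $\Ainf$, and let $n\geq1$ be minimal with $p^nC\in\Mat(\Ainf\otimes B)$. The quotient map $\Ainf\to\Ainf/(p,u^e)$ extends to $\Amax$ by sending $u^e/p$ to $0$. Therefore $p^nC\equiv0\bmod(p,u^e)$. Now let $\Delta$ denote $p^n(U-1)\bmod p$. It is nonzero, and its $u$-adic valuation $v$ is greater than $e$. By \eqref{eq-U} it satisfies \eqref{eq-Delta} modulo $p$. Thus $eh+v\geq pv$, which gives $v\leq eh/(p-1)\leq e$, a contradiction.
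\end{proof}

\subsection{The lifted equations}\label{sec-lifted}

Fix $x\in Y^\square(\bF)$ and let $S$ be the completed local ring of $Z$ at $x$. Let $(L_\bullet,\overline g,\cN)$ be the universal triple over $S$. Choose a lift $g$ of $\overline g$ and put $X=E^hg^{-1}$.

Expanding in the basis $u^a(E/p)^i$, every $F\in\Sigma_S[\frac1p]$ is uniquely of the form $E^nq_n(F)+r_n(F)$ with $r_n(F)$ a polynomial of degree $<en$. On $\fS_S$ this is Weierstrass division. Since $h\leq p-1$, we have
\begin{equation}\label{eq-div}
q_{h-1}(p^{p-1}\Sigma_S)\subset p\Sigma_S,\qquad r_h(p^{p-1}\Sigma_S)\subset p\fS_S .
\end{equation}
For $M\in u\Mat(\Sigma_S)$ let $[M]$ be its Taylor polynomial of degree $\leq e$. It has integral coefficients, and $M-[M]\in\frac{u^{e+1}}p\Mat(\Sigma_S)$. Note that $\varphi(\frac{u^{e+1}}p\Sigma_S)\subset p^{p-1}u\Sigma_S$. So if $[M]=\cN$ then
\begin{equation}\label{eq-P}
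P(M)\equiv c^{-1}X\varphi(\cN)g-\partial(X)g\bmod p^{p-1}u\Sigma_S ,
\end{equation}
and $\Psi(M)=u\,q_{h-1}(P(M)/u)$ lies in $u\Mat(\Sigma_S)$. By \eqref{eq-div}, the affine map $M\mapsto\cN+\Psi(M)-[\Psi(M)]$ is a $p$-adic contraction of $\cN+\frac{u^{e+1}}p\Mat(\Sigma_S)$. From now on $M$ denotes its fixed point.

Consider $D=b\frac{d}{du}+\varphi(M)/u$. Its coefficients differ from those of $c\frac d{du}+\varphi(\cN)/u$ by elements of $p^{p-1}\Sigma_S$. Replace these differences by their images under $r_h$. This gives an operator $D^\flat$ on $L_0$ with
\begin{equation}\label{eq-Dflat}
D^\flat\equiv u^{-1}\nabla\bmod p,\qquad (D-D^\flat)(L_0)\subset E^hL_0\otimes\Sigma_S[\tfrac1p].
\end{equation}
On quotients of $S$ we impose the conditions
\[
(\widetilde{\mathbf A}_i)\quad E_iD^\flat(L_i)\subset L_i,\qquad\qquad(\widetilde{\mathbf C})\quad[\Psi(M)]=\cN .
\]

\begin{prop}\label{prop-lift}
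Assume either that $x$ is exact, or that $h=2$ and $\lambda_\kappa=(2,1,0)$ for all $\kappa$. Put $r=\dim S-1-(\delta+\gamma)$. There is a quotient $A=S/(F_1,\dots,F_r)$ such that:
\begin{enumerate}
\item $A/\varpi$ is the completed local ring of $Y^\square$ at $x$.
\item If $A^{\operatorname{fl}}$ is the maximal $\cO$-flat quotient of $A$, then the ideal of $\overline\cY\times_YY^\square$ vanishes in $A^{\operatorname{fl}}/\varpi$.
\end{enumerate}
If $x$ is exact, $A$ is the quotient defined by the conditions $(\widetilde{\mathbf A}_i)$ and $(\widetilde{\mathbf C})$.
\end{prop}
\begin{proof}
Suppose first that $x$ is exact. Work over the quotient of $S$ on which $(\widetilde{\mathbf A}_j)$ holds for $j<i$, and fix $\kappa=\kappa(i,\tau)$. Choose a basis of the $\tau$-part of $L_{i-1}$ in which $L_i=(u-\pi_i)^{\lambda^*_\kappa}L_{i-1}$. The operator $E_{i-1}D^\flat$ preserves $L_{i-1}$. So in this basis
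\begin{equation}\label{eq-form}
E_iD^\flat=\alpha\cdot(u-\pi_i)\tfrac{d}{du}+H,\qquad H\equiv0\bmod(u-\pi_i),
\end{equation}
where $\alpha$ is $E_{i-1}$ times a unit. This operator preserves $L_i$ if and only if $H_{ab}$ is divisible by $(u-\pi_i)^{\lambda^*_{\kappa,a}-\lambda^*_{\kappa,b}}$ whenever $\lambda^*_{\kappa,a}>\lambda^*_{\kappa,b}$. For each such pair this amounts to $\lambda^*_{\kappa,a}-\lambda^*_{\kappa,b}-1$ equations, giving $\dim\Gr_{\leq\lambda^*_\kappa}-\dim\FL_{\lambda_\kappa}$ equations for $\kappa$. Condition $(\widetilde{\mathbf C})$ consists of $efd^2$ equations. By \eqref{eq-dimZ} the total is $r$.

Modulo $\varpi$, condition $(\widetilde{\mathbf A}_i)$ becomes $(\mathbf A_i)$ by \eqref{eq-Dflat}. By \eqref{eq-div} and \eqref{eq-P}, condition $(\widetilde{\mathbf C})$ becomes the equality of the coefficients of $u,\dots,u^e$ on the two sides of $(\mathbf C)$. The lower coefficients vanish by $(\mathbf A_e)$. Part (1) now follows from Lemma~\ref{lem-AB}.

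For (2), let $B$ be a finite flat local $\cO$-algebra which is a quotient of $A$. By $(\widetilde{\mathbf A}_e)$ and \eqref{eq-Dflat}, the operator $ED$ preserves $L_e\otimes\Sigma_B[\frac1p]$. The matrix of $uED$ in the basis $g$ is
\[
b\big(E^{1-h}P(M)+h\,\partial E\big).
\]
So $P(M)$ is divisible by $uE^{h-1}$ over $\Sigma_B[\frac1p]$, and therefore $E^{h-1}\Psi(M)=P(M)$. Condition $(\widetilde{\mathbf C})$ gives $\Psi(M)=M$. By Proposition~\ref{prop-stable}, the Breuil--Kisin module over $B$ has a crystalline $G_K$-action. Its Hodge type is $\lambda$: after inverting $p$, only the $i$-th step of the chain is nontrivial at $u=\pi_i$, and this step is exact. By Theorem~\ref{thm-recall} we obtain a $B$-point of $\cY$ whose reduction maps under $\iota$ to the given $B/\varpi$-point of $Y$.

The kernels of the maps from $A^{\operatorname{fl}}$ to such quotients $B$ are closed under finite intersection. Their total intersection is zero, because $A^{\operatorname{fl}}[\frac1p]$ is Noetherian and its residue fields at maximal ideals are finite over $\bQ_p$. By Chevalley's lemma, every power of the maximal ideal of $A^{\operatorname{fl}}$ contains one of these kernels. This proves (2).

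Now suppose $h=2$ and $\lambda_\kappa=(2,1,0)$, and that $x$ is not exact. In place of $(\widetilde{\mathbf A}_i)$, require that the operator \eqref{eq-form} multiplies the Pl\"ucker vector of $L_i/(u-\pi_i)^2L_{i-1}$ by $2\alpha(\pi_i)$. By \cite[Lemma~3.16, Example~4.2]{BLHL} this is one equation for each $\kappa$, so the total is again $r$. It implies $(\widetilde{\mathbf A}_i)$ by \cite[Proposition~3.14]{BLHL}, and it reduces to $(\mathbf B_i)$. On a step of type $(1,1,1)$ the eigenvalue would be $3\alpha(\pi_i)$, and $\alpha(\pi_i)$ is a unit after inverting $p$. So every step is exact over $B[\frac1p]$, and the rest of the proof is unchanged.
\end{proof}

\subsection{Points of the expected dimension}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Lift $x$ to $Y^\square$ and apply Proposition~\ref{prop-lift}. The ring $S$ is regular, and Krull's theorem gives $\dim A/\varpi\geq\delta+\gamma$. If equality holds then $F_1,\dots,F_r,\varpi$ is a regular sequence. So $A=A^{\operatorname{fl}}$, and $A/\varpi$ is a complete intersection. By part (2) of the proposition, the ideal of $\overline\cY$ vanishes in the completed local ring at $x$, hence near $x$. The converse holds because $\dim\overline\cY=\delta$.
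\end{proof}

\begin{prop}\label{prop-three}
If $p\geq5$, $h=2$ and $\lambda_\kappa=(2,1,0)$ for all $\kappa$, then $\iota$ is an isomorphism for every $K$.
\end{prop}
\begin{proof}
By \cite[Theorem~5.5]{BLHL} and the bound on convolution fibres stated after it, $\dim Y\leq3ef=\delta$. Neither result uses $3\mid e$, which enters \cite{BLHL} only to exclude extra components of dimension exactly $\delta$. Since $S$ is Cohen--Macaulay, the preceding proof applies at every point of $Y^\square$.
\end{proof}

\section{Excess dimension}\label{sec-excess}

From now on $\lambda$ is parallel regular. For $\mu\in\bQ^d$ put $\wid(\mu)=\max_a\mu_a-\min_a\mu_a$. A \emph{path} is a sequence $\nu=(\nu_1,\dots,\nu_e)$ of permutations of $\lambda^*$. Its partial sums are $\mu_i=\nu_1+\dots+\nu_i$. For a path $\nu$ and a diagonal $t\in\GL_d(\bF)$, define an exact point $x(\nu,t)$ of $Z$ by
\[
L_i=u^{\mu_i}L_0,\qquad g=u^{\mu_e}t,\qquad\cN=u^e(\mu_e-eh),
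\]
where $\mu_e-eh$ is viewed as a diagonal matrix. It satisfies each $(\mathbf A_i)$ and \eqref{eq-C}, so it lies in $Y^\square$ by Lemma~\ref{lem-AB}.

\subsection{Chains of small width}

\begin{lemma}\label{lem-auto}
Consider a point of $Z$ with values in an $\bF$-algebra.
\begin{enumerate}
\item If $u^{a+i}L_0\subset L_i\subset u^aL_0$ for some $a$, then $(\mathbf A_i)$ holds.
\item If $u^{a+e}L_0\subset L_e\subset u^aL_0$ for some $a$, then for given $g$ there is exactly one $\cN$ satisfying $(\mathbf C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v=u^aw\in L_i$ we have $u^{i-1}\nabla v=acu^{i-1}v+u^{a+i-1}\nabla w$, and $\nabla w\in uL_0$. This proves (1). For (2) write $g=u^ag_0$, so that $g_0$ and $u^eg_0^{-1}$ are integral. The right hand side of \eqref{eq-C} is then a $u$-adic contraction of the matrices divisible by $u$.
\end{proof}

\begin{prop}\label{prop-family}
Let $\nu$ be a path and $m<e$. Assume $\wid(\mu_i)\leq h$ for $i\leq m$ and $\wid(\mu_i)\leq i$ for $i>m$. Let $J$ be a set of indices $j>m$ for which $\mu_{j-1}$ is dominant. Then
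\[
\dim_{x(\nu,1)}Y^\square\geq\gamma+f\sum_{j\in J}\langle\rho,\lambda+\nu_j\rangle .
\]
\end{prop}
\begin{proof}
Let $\mathrm U$ be the upper triangular unipotent group. The orbit of $u^{\nu_j}$ under $\mathrm U[[u]]$ in the affine Grassmannian is an affine space of dimension
\[
\sum_{a<b}\max(\nu_{j,a}-\nu_{j,b},0)=\langle\rho,\lambda+\nu_j\rangle .
\]
For $j\in J$ let $n_j\in\mathrm U[[u]]$ run through representatives for this orbit, independently for each $\tau$. For $j\notin J$ put $n_j=1$. The lattices
\[
L_i=n_1u^{\nu_1}\cdots n_iu^{\nu_i}L_0=\Big(\prod_{j\leq i}u^{\mu_{j-1}}n_ju^{-\mu_{j-1}}\Big)u^{\mu_i}L_0
\]
form an irreducible family of distinct exact chains. By dominance, the bracketed matrix lies in $\mathrm U[[u]]$. So for $i>m$ the lattice $L_i$ satisfies the hypothesis of Lemma~\ref{lem-auto}(1). For $i\leq m$ we have $L_i=u^{\mu_i}L_0$. This lattice is stable under $\partial$, and also under $\varphi(\cN)$, because $\varphi(\cN)$ is divisible by $u^p$ and $\wid(\mu_i)\leq p$. Thus all the conditions $(\mathbf A_i)$ hold, for any $\cN$.

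Now let $\overline g$ be arbitrary, which adds $\gamma$ parameters, and take the unique $\cN$ given by Lemma~\ref{lem-auto}(2). By Lemma~\ref{lem-AB} we obtain an injective map from an irreducible variety of the stated dimension to $Y^\square$. Its image contains $x(\nu,1)$.
\end{proof}

\subsection{Choosing the path}

\begin{prop}\label{prop-path}
There is a constant $C$, depending only on $\lambda$, such that for all $e$ large enough in terms of $\lambda$ there is a path $\nu$ with
\[
\dim_{x(\nu,1)}Y^\square\geq\gamma+\delta+f(\ex(\lambda)e-C).
\]
\end{prop}
\begin{proof}
Let $\omega\in\bQ^d$ be the vector $(1,\dots,1,0,\dots,0)$ with $\lfloor d/2\rfloor$ ones, translated by a constant vector so that its entries have the same sum as those of $\lambda^*$. Then $\wid(\omega)=1$ and $\langle\rho,\omega\rangle=\frac12\lfloor d^2/4\rfloor$. As $\lambda^*$ is regular, $\lambda^*-\omega$ is dominant, so $\omega\leq\lambda^*$ in the dominance order. Hence $\omega$ is a rational convex combination of permutations of $\lambda^*$. It follows that there is a periodic sequence $\nu'_1,\nu'_2,\dots$ of such permutations with average $\omega$. Choose an integer $w$ with $\wid(\nu'_1+\dots+\nu'_n-n\omega)\leq w$ for all $n$. Put $a=h+w$ and $m=h+ah+w$, and assume $e>m+a$. The path has three stages.
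\begin{itemize}
\item For $i\leq m$, order the entries of $\nu_i$ oppositely to those of $\mu_{i-1}$. The sum of two oppositely ordered vectors of width $\leq h$ has width $\leq h$. So $\wid(\mu_i)\leq h$.
\item For $m<i\leq m+a$, take $\nu_i=\lambda^*$. Then $\wid(\mu_i)\leq h+ah\leq i$.
\item For $i=m+a+n$ with $n\geq1$, take $\nu_i=\nu'_n$. Then $\wid(\mu_i)\leq h+ah+w+n\leq i$.
\end{itemize}
For $n\geq0$, the vector $\mu_{m+a+n}$ differs from $a\lambda^*+n\omega$ by a vector of width at most $h+w=a$, so it is dominant. Apply Proposition~\ref{prop-family} with $J=\{j:j>m+a\}$. The sum there equals $e\langle\rho,\lambda+\omega\rangle$ up to an error bounded in terms of $\lambda$. Since $\delta=efd(d-1)/2$, the result follows.
\end{proof}

\begin{exam}\label{ex-four}
Let $\lambda=(3,2,1,0)$, so that $\delta=6ef$ and $\ex(\lambda)=1$. Take $m=2$, $\nu_1=(3,2,1,0)$ and $\nu_2=(0,1,2,3)$. For $i\geq3$ take $\nu_i=(3,1,2,0)$ if $i$ is odd and $\nu_i=(1,3,0,2)$ if $i$ is even. Up to constant vectors,
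\[
\mu_{2n+2}=(2n,2n,0,0),\qquad\mu_{2n+3}=(2n+3,2n+1,2,0).
\]
We can take $J=\{3\}\cup\{5,\dots,e\}$. The odd steps contribute $9$ and the even steps contribute $5$. So the local dimension of $Y$ is at least $f(7e-19)$, which exceeds $\delta$ when $e\geq20$.
\end{exam}

\subsection{The ordinary point}

\begin{prop}\label{prop-ord}
Let $\nu^{\operatorname{ord}}=(\lambda^*,\dots,\lambda^*)$. For $t$ in a dense open subset of the diagonal torus, the tangent space of $Y^\square$ at $x(\nu^{\operatorname{ord}},t)$ has dimension at most $\delta+\gamma$.
\end{prop}
\begin{proof}
Put $\mu=e\lambda^*$ and $R=k\otimes\bF$. A first order deformation of the $j$-th step of the chain is a strictly upper triangular matrix $\zeta_j$ over $R[u]$ with $\deg\zeta_{j,ab}<\lambda^*_a-\lambda^*_b$. Together these move $L_e$ by
\[
\zeta=\sum_ju^{(j-1)\lambda^*}\zeta_ju^{-(j-1)\lambda^*}.
\]
This identifies deformations of the chain with strictly upper triangular $\zeta$ such that $\deg\zeta_{ab}<\mu_a-\mu_b$. So a tangent vector to $Z\otimes\bF$ is given by
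\[
g=(1+\varepsilon\zeta)u^\mu t(1+\varepsilon y),\qquad\cN=u^e(\mu-eh)+\varepsilon Q,
\]
with $y$ taken modulo $u^{e+1}$. As $y$ has $\gamma$ parameters, it suffices to show that the solutions of \eqref{eq-C} with $y=0$ form a space of dimension $\delta$.

Fix an entry $(a,b)$, and put $n=\mu_a-\mu_b$ and $s=t_b/t_a$. Since $n\leq e(p-1)$, the terms involving $\varphi(u^e(\mu-eh))$ vanish modulo $u^{e+1}$. The linearisation of \eqref{eq-C} is therefore
\[
Q_{ab}\equiv su^{e-n}\big(c^{-1}\varphi(Q_{ab})+\partial\zeta_{ab}\big)\bmod u^{e+1}.
\]
If $a\geq b$ then $\zeta_{ab}=0$ and $n\leq0$, so $Q_{ab}=0$. If $a<b$ then $n\geq e$, and the solutions form the kernel of the $\bF$-linear map
\[
(\zeta_{ab},Q_{ab})\longmapsto u^{n-e}Q_{ab}-s\big(c^{-1}\varphi(Q_{ab})+\partial\zeta_{ab}\big)\in uR[u]/u^{n+1}R[u].
\]
The source has dimension $f(n+e)$ and the target has dimension $fn$. We claim that the map is surjective for all but finitely many $s$. Then each pair $a<b$ contributes $ef$, as required.

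Varying $\zeta_{ab}$ gives $Ru^j$ for all $j<n$ prime to $p$. Taking $Q_{ab}\in Ru^e$ gives $Ru^n$, because $pe>n$. The quotient of the target by these subspaces is $\bigoplus_{j=1}^\ell Ru^{pj}$, where $\ell=\lfloor(n-1)/p\rfloor<e$. Restrict to $Q_{ab}\in\bigoplus_{j=1}^\ell Ru^j$. The induced map to the quotient has the form $T_1-sT_2$, where $T_2$ comes from $c^{-1}\varphi$. The map $T_2$ is block triangular with invertible diagonal blocks. So $\det(T_1-sT_2)$ is a nonzero polynomial in $s$, which proves the claim.
\end{proof}

\section{Reducibility of the special fibre}\label{sec-red}

\subsection{Split points lift}

\begin{lemma}\label{lem-split}
Let $x=x(\nu,1)$ for a path $\nu$. For a suitable choice of $g$ in Section~\ref{sec-lifted}, the ring $A^{\operatorname{fl}}$ of Proposition~\ref{prop-lift} is nonzero.
\end{lemma}
\begin{proof}
Put $g_i=\prod_{j\leq i}(u-\pi_j)^{\nu_j}$. The chain $g_iL_0$ and the basis $g_e$ lift the chain and basis of $x$ to $\cO$. Choose the lift $g$ to be independent of the coordinates $\cN$ and to specialise to $g_e$ at this lift.

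At this lift $X$ is diagonal and $E\partial(X)X^{-1}\in u\Mat(\fS_\cO)$. Since $E\in p\Sigma$, there is a unique diagonal $M\in u\Mat(\Sigma_\cO)$ with
\[
M=Eb^{-1}\varphi(M)-E\partial(X)X^{-1}.
\]
Its truncation satisfies $[M]\equiv u^e(\mu_e-eh)\bmod\varpi$, so taking $\cN=[M]$ defines a map $S\to\cO$. We have $P(M)=E^{h-1}M$, and hence $\Psi(M)=M$. So $M$ is the fixed point of Section~\ref{sec-lifted} and $(\widetilde{\mathbf C})$ holds. Finally, $D^\flat$ is diagonal and $E_ig_i^{-1}g_i'$ is integral, so each $(\widetilde{\mathbf A}_i)$ holds. Thus $S\to\cO$ factors through $A$.
\end{proof}

\subsection{Proofs of the main theorems}

We use Grothendieck's connectedness theorem \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{SGA2} in the following form; see also \cite[\S19.2]{BS}. Let $S$ be a complete regular local ring and $A=S/(F_1,\dots,F_r)$. If $\Spec A$ is the union of two closed subsets, neither containing the other, then their intersection has dimension at least $\dim S-r-1$.

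\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) follows from Proposition~\ref{prop-path}, and the explicit constants from Example~\ref{ex-four}.

For (2), write $\overline\cY^\square=\overline\cY\times_YY^\square$. The group in Section~\ref{sec-coord} is connected, so we may work with $\overline\cY^\square\subset Y^\square$. Let $y$ be a point as in Proposition~\ref{prop-ord}. By Theorem~\ref{thmC}, the two schemes agree near $y$ and have dimension $\delta+\gamma$ there. So they share an irreducible component $\mathcal C_0$ through $y$.

Now let $x=x(\nu,1)$ be the point used in part (1), so that $\dim_xY^\square>\delta+\gamma$. Let $A$ be the ring of Proposition~\ref{prop-lift} at $x$, with $g$ as in Lemma~\ref{lem-split}. Write
\[
\Spec A=\Spec A^{\operatorname{fl}}\cup W,
\]
where $W$ is the union of the irreducible components on which $\varpi$ vanishes. The first set is nonempty by Lemma~\ref{lem-split}. Its special fibre lies in $\overline\cY^\square$, and so has dimension at most $\delta+\gamma$. As $\dim A/\varpi>\delta+\gamma$, the set $W$ is nonempty too. By Krull's theorem, each component of $W$ has dimension at least $\dim S-r=\delta+\gamma+1$.

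The ring $S$ is regular because $x$ is exact. So the connectedness theorem gives
\[
\dim\big(\Spec A^{\operatorname{fl}}\cap W\big)\geq\delta+\gamma .
\]
This intersection lies in the completion of $\overline\cY^\square$ at $x$, which has dimension at most $\delta+\gamma$. It therefore contains a branch of an irreducible component $\mathcal C_1$ of $\overline\cY^\square$. This branch lies in a component of $W$, and that component is a branch of a component of $Y^\square$ of dimension $>\delta+\gamma$. Hence $\mathcal C_1$ lies in such a component of $Y^\square$. In particular $y\notin\mathcal C_1$, so $\mathcal C_1\neq\mathcal C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\lambda$ is neither $(1,0)$ nor $(2,1,0)$ then $\ex(\lambda)>0$, and Theorem~\ref{thmB} shows that $\iota$ is not an isomorphism for large $e$. The case $(2,1,0)$ is Proposition~\ref{prop-three}. For $\lambda=(1,0)$, which is Kisin's case, every point is exact, the chains form a variety of dimension $ef=\delta$, and $\cN$ is determined by Lemma~\ref{lem-auto}(2). So $\dim Y\leq\delta$, and Theorem~\ref{thmC} applies at every point.
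\end{proof}

\end{document}
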